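\documentclass[oneside,10pt]{amsart}
\usepackage[letterpaper,left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{questionintro}[theoremintro]{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
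\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}

\title{The degrees of Azumaya algebras in a Brauer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Wedderburn's theorem, the degrees of the central simple algebras in a Brauer class over a field are the multiples of the index. Antieau and Williams showed that over a commutative ring the index itself need not be a degree. We show that the degrees, divided by the index, can form an arbitrary numerical semigroup, even over a smooth affine variety and with prescribed period. For periods $2$, $3$ and $4$ we determine exactly which sets of degrees occur over commutative rings: they are the nonempty sets of multiples of the period that are closed under addition and under $a\mapsto\binom{a}{j}$ for $0<j<a$ prime to the period.

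For topological Azumaya algebras over finite complexes, we determine the possible sets of degrees for every period.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha$ be a class in the Brauer group of a connected commutative ring $R$, and put
\[
D(\alpha)=\{\deg A\mid A \text{ is an Azumaya $R$-algebra with }[A]=\alpha\}.
\]
The index $\ind\alpha$ is the greatest common divisor of $D(\alpha)$. When $R$ is a field, Wedderburn's theorem says that $D(\alpha)$ consists of all positive multiples of $\ind\alpha$. The same holds for semilocal rings, by DeMeyer \cite{DeM}, and for regular domains of dimension at most $2$, by Auslander and Goldman \cite[\S7]{AG}, who left open whether the bound on the dimension is needed.

Antieau and Williams \cite{AWorders} showed that some bound is needed. They found a class of period and index $2$ on a smooth affine complex sixfold with $2\notin D(\alpha)$, and later found examples of every prime period \cite{AWpurity}. In the other direction, they used direct sums and exterior powers to produce new elements of $D(\alpha)$ from a given one \cite{AWprimes}. The existence of an algebra with given degree and given class also arises in the study of twisted quiver representations \cite[\S4]{HL}.

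\medskip

These results leave the problem of deciding which sets of integers have the form $D(\alpha)$. Since $D(\alpha)$ is closed under addition, dividing it by the index gives a \emph{numerical semigroup}, by which we mean a set of positive integers that is closed under addition and has greatest common divisor $1$. We show that nothing more can be said about this semigroup.

\begin{theoremintro}\label{TH:A}
Let $k$ be a field, let $e>1$ be an integer, and let $\Sigma$ be a numerical semigroup. There exist a smooth affine $k$-domain $R$ and a class $\alpha\in\Br(R)$ such that
\[
\per\alpha=e,\qquad D(\alpha)=\{n\cdot\ind\alpha\mid n\in\Sigma\}.
\]
\end{theoremintro}

Thus, if $\Delta$ is the division algebra representing $\alpha$ over the fraction field of $R$, then $\Mat_n(\Delta)$ contains an Azumaya $R$-order precisely when $n\in\Sigma$.

The set $D(\alpha)$ itself is subject to further constraints. Given a prime $p$ and a set $S$ of positive integers, write $\langle S\rangle_p$ for the set of nonempty finite sums, with repetitions allowed, of the numbers
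\[
\binom{a}{j},\qquad a\in S,\quad 0<j\le a,\quad p\nmid j .
\]
For $e>1$, we call $S$ \emph{$e$-closed} if it is a nonempty set of multiples of $e$ and
\[
S=\bigcap_{p\mid e}\langle S\rangle_p .
\]
When $e$ is a prime power, this equality says that $S$ is closed under addition and contains $\binom aj$ whenever $a\in S$, $0<j<a$, and $j$ is prime to $e$.

\begin{theoremintro}\label{TH:B}
Let $k$ be a field and let $e>1$. Every $e$-closed set is equal to $D(\alpha)$ for a class $\alpha$ of period $e$ over a smooth affine $k$-domain. Conversely, if $e\le 4$, then $D(\alpha)$ is $e$-closed for every class $\alpha$ of period $e$ over every connected commutative ring.
\end{theoremintro}

For topological Azumaya algebras the restriction on the period can be removed.

\begin{theoremintro}\label{TH:C}
Let $e>1$. A set is equal to $D(\alpha)$ for a topological Brauer class $\alpha$ of period $e$ on a finite connected CW complex if and only if it is $e$-closed.
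\end{theoremintro}

As an illustration, it is shown at the end of \cite{AWprimes} that a class of period $3$ containing an algebra of degree $60$ contains one of degree $3^{15}$, by a method that was expected to be very inefficient in many cases. We shall see in Example~\ref{EX:60} that no smaller power of $3$ works in general.

\medskip

The examples are algebraic approximations to classifying spaces in the sense of Totaro \cite{Tot}, as are those of \cite{AWorders}. An algebra of degree $m$ in the given class yields an equivariant vector bundle of rank $m$. We restrict its top Chern class to a maximal torus and reduce modulo a prime dividing the period. A lemma of Serre \cite{Ser} splits the resulting polynomial into $m$ linear factors, and the binomial coefficients appear on counting the orbits of the Weyl group on these factors. The use of maximal tori and Steenrod operations to study maps between classifying spaces goes back at least to Adams and Mahmud \cite{AM}. Auel, First and Williams \cite{AFW} applied these tools on finite approximations to restrict the degrees of the algebras with involution in a Brauer class.

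\medskip

We have not proved the converse in Theorem~\ref{TH:B} for arbitrary rings when $e\ge5$, although it holds for every prime power $e$ in suitable positive characteristics (Corollary~\ref{COR:necessary}).

\begin{questionintro}
Is $D(\alpha)$ an $e$-closed set for every class $\alpha$ of period $e\ge 5$ over a connected commutative ring? For instance, if $\per\alpha=5$ and $10\in D(\alpha)$, is $45\in D(\alpha)$?
\end{questionintro}

Section~\ref{sec:prelim} collects the elementary properties of $D(\alpha)$ and of $e$-closed sets, and proves the second assertion of Theorem~\ref{TH:B}. Section~\ref{sec:invariants} concerns polynomials over $\FF_p$. Its main result, Proposition~\ref{PR:invariants}, is the obstruction used in Section~\ref{sec:examples} to construct the examples for all three theorems. Section~\ref{sec:topology} proves the remaining implication of Theorem~\ref{TH:C}.

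\section{Preliminaries}\label{sec:prelim}

All base rings are commutative and connected. We write $v_p$ for the $p$-adic valuation.

\subsection{Degrees}

The \emph{period} $\per\alpha$ of a Brauer class is its order. It divides every element of $D(\alpha)$.

If $X$ is a connected space having the homotopy type of a finite CW complex, then a \emph{topological Azumaya algebra} of degree $m$ on $X$ is a bundle of algebras with fiber $\Mat_m(\CC)$. Such an algebra $A$ is classified by a map $X\to\B\PU(m)$. The fundamental class in $\Hoh^2(\B\PU(m),\ZZ/m)$ pulls back to a class $\zeta(A)\in\Hoh^2(X,\ZZ/m)$, and the Bockstein of $\zeta(A)$ in $\Hoh^3(X,\ZZ)$ is the Brauer class of $A$; see \cite[\S1]{Gro}. The set $D(\alpha)$ is defined as for rings.

\begin{lemma}\label{LM:operations}
Let $\alpha$ be a Brauer class over a ring $R$, or a topological Brauer class.
\begin{enumerate}
\item[(a)] $D(\alpha)$ is closed under addition, and $D(-\alpha)=D(\alpha)$.
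\item[(b)] If $a\in D(\alpha)$ and $0<j\le a$, then $\binom aj\in D(j\alpha)$.
\item[(c)] If $R$ has prime characteristic $\ell$, then $D(\alpha)\subseteq D(\ell\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebras of degree $m$ in $\alpha$ are the endomorphism algebras of the $\alpha$-twisted vector bundles of rank $m$; see \cite{Lie}. Direct sums, duals and exterior powers of such bundles give (a) and (b). A treatment of sums and exterior powers that is valid in any connected locally ringed topos is in \cite[\S3]{AWprimes}. For (c), base change along the Frobenius endomorphism of $R$ preserves degrees and acts on $\Br(R)$ as multiplication by $\ell$; see \cite{KOS}.
\end{proof}

\begin{corollary}\label{COR:necessary}
Let $\alpha\in\Br(R)$ have period $e>1$, where $e$ is a prime power. Suppose that $e\le4$, or that $R$ has prime characteristic $\ell\nmid e$ and $(\ZZ/e)^\times$ is generated by $\ell$ and $-1$. Then $D(\alpha)$ is $e$-closed.
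\end{corollary}

\begin{proof}
If $j$ is prime to $e$, then its inverse modulo $e$ is $\pm1$ in the first case and has the form $\pm\ell^i$ in the second. Hence $D(j\alpha)\subseteq D(\alpha)$ by Lemma~\ref{LM:operations}(a),(c). Now apply Lemma~\ref{LM:operations}(a),(b).
\end{proof}

\subsection{Closed sets}

We need two facts about a prime $p$ and a positive integer $a$. Writing $a=p^vb$ with $p\nmid b$, we have $(1+x)^a\equiv(1+x^{p^v})^b$ modulo $p$, so
\begin{equation}\label{EQ:lucas}
\min\Big\{i>0\ \Big|\ p\nmid \binom ai\Big\}=p^{v_p(a)} .
\end{equation}
The identity $j\binom aj=a\binom{a-1}{j-1}$ gives
\begin{equation}\label{EQ:valuation}
v_p\binom aj\ge v_p(a)\qquad\text{if } p\nmid j .
\end{equation}

\begin{lemma}\label{LM:closed}
Let $S$ be $e$-closed and let $g=\gcd S$. Then $S$ is a finitely generated semigroup containing all sufficiently large multiples of $g$, and every prime divisor of $g$ divides $e$.
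\end{lemma}

\begin{proof}
The set $S$ is an intersection of semigroups, and every nonempty semigroup of positive integers is finitely generated and contains all large multiples of its greatest common divisor. Let $\ell$ be a prime not dividing $e$, let $a\in S$, and put $j=\ell^{v_\ell(a)}$. Then $j$ is prime to $e$, so $\binom aj\in S$, and $\ell\nmid\binom aj$ by \eqref{EQ:lucas}. (This last step is taken from \cite[\S3]{AWprimes}.)
\end{proof}

\begin{lemma}\label{LM:scaling}
Let $\Sigma$ be a numerical semigroup and let $q$ be a multiple of $e>1$ having the same prime divisors as $e$. If $\Sigma$ contains every integer $n\ge(q-1)/2$, then $q\Sigma$ is $e$-closed.
\end{lemma}

\begin{proof}
Taking $j=1$ shows that $q\Sigma\subseteq\langle q\Sigma\rangle_p$ for every $p$. Suppose that $m\in\langle q\Sigma\rangle_p$ for all $p\mid e$. Then $q\mid m$ by \eqref{EQ:valuation}. Fix one such $p$, and write $m$ as a sum of numbers $\binom aj$ with $a\in q\Sigma$ and $p\nmid j$. Note that $j\neq a$. If $j\in\{1,a-1\}$ in every term, then $m\in q\Sigma$. Otherwise some term is at least $\binom q2$, so $m/q\ge(q-1)/2$, and again $m\in q\Sigma$.
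\end{proof}

\section{Invariant Theory}\label{sec:invariants}

In this section $p$ is a prime and $\calS$ is a polynomial ring over $\FF_p$ in $n$ variables, each of degree $1$. Let $\calP$ be the $\FF_p$-algebra endomorphism of $\calS$ such that
\[
\calP(y)=y+y^p
\]
for every linear form $y$. When $\calS$ is viewed as the mod $p$ cohomology of the classifying space of a torus, $\calP$ is the total Steenrod power, or the total square if $p=2$.

\subsection{Products of linear forms}

The following is a special case of a result of Serre \cite{Ser}. We include a proof.

\begin{lemma}[Serre]\label{LM:serre}
If a nonzero homogeneous polynomial $f\in\calS$ of positive degree divides $\calP(f)$, then $f$ is a product of linear forms in $\calS$.
\end{lemma}

\begin{proof}
Let $C\subseteq\overline{\FF}_p^{\,n}$ be the zero set of $f$, and let $\phi$ raise each coordinate to the $p$-th power. By hypothesis, $v\in C$ implies $v+\phi(v)\in C$. Applying this to the multiples of $v$ and using that $C$ is a cone, we get $v+t\phi(v)\in C$ for all $t\in\overline{\FF}_p$.

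Fix $v\in C$ and let $L_j$ be the span of $v,\phi(v),\dots,\phi^j(v)$. We claim that $L_j\subseteq C$ for all $j$. This is clear for $j=0$. Suppose that $L_j\subseteq C$ and $L_{j+1}\ne L_j$. The morphism
\[
L_j\times\mathbb{A}^1\to L_{j+1},\qquad (w,t)\mapsto w+t\phi(w),
\]
takes values in $C$. Its differential at $(\phi^j(v),0)$ is surjective, so it is dominant, and $L_{j+1}\subseteq C$.

The union of the $L_j$ is a linear subspace stable under $\phi$, and is therefore defined over $\FF_p$. Hence $C$ is a union of finitely many linear subspaces defined over $\FF_p$. The irreducible components of $C$ have codimension one, so they are hyperplanes defined over $\FF_p$. The lemma follows.
\end{proof}

The next lemma supplies such polynomials. It is a formal version of the Wu formula for a top Chern class, and it allows us to work over a ground field of any characteristic.

\begin{lemma}\label{LM:wu}
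Let $n_y$ be an integer for each linear form $y\in\calS$, and let $c_i$ be the component of degree $i$ of the power series $\prod_y(1+y)^{n_y}$. Let $m\geq 1$. If $c_i=0$ for $m<i\le pm$, then $\calP(c_m)\in c_m\calS$.
\end{lemma}

\begin{proof}
Adding a large power of $p$ to each $n_y$ does not change $c_1,\dots,c_{pm}$. We may therefore assume that $c_i=\sigma_i(y_1,\dots,y_h)$ for $i\le pm$, where the $y_t$ are linear forms, $h\ge pm$, and $\sigma_i$ is the $i$-th elementary symmetric polynomial.

For indeterminates $z_1,\dots,z_h$, there is a polynomial $Q$ over $\FF_p$ such that
\[
\sigma_m(z_1+z_1^p,\dots,z_h+z_h^p)=Q(\sigma_1(z),\dots,\sigma_{pm}(z)),
\]
because the left side is symmetric of degree at most $pm$. On setting $z_t=0$ for $t>m$, the left side becomes $z_1\cdots z_m\prod_{t\le m}(1+z_t^{p-1})$. It follows that $Q(X_1,\dots,X_m,0,\dots,0)$ is divisible by $X_m$. Substituting $z_t=y_t$ in the displayed identity gives $\calP(c_m)=Q(c_1,\dots,c_m,0,\dots,0)$.
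\end{proof}

\subsection{Degrees of invariants}

Let $a_1,\dots,a_r$ be positive integers, and take the variables of $\calS$ to be $x_{is}$ with $1\le i\le r$ and $1\le s\le a_i$. The product of symmetric groups $W=\mathfrak{S}_{a_1}\times\dots\times\mathfrak{S}_{a_r}$ acts on $\calS$ by permuting the second indices. We write $\delta(f)$ for the value of a polynomial $f$ at the point where every variable is $1$. Note that $\delta(wf)=\delta(f)$ for $w\in W$.

\begin{proposition}\label{PR:invariants}
Let $f\in\calS$ be $W$-invariant and homogeneous of degree $m\ge1$, with $\delta(f)\ne0$.
\begin{enumerate}
\item[(a)] If $q$ is a power of $p$ dividing every $a_i$, then $m\ge q$.
\item[(b)] If $f$ divides $\calP(f)$, then $m\in\langle\{a_1,\dots,a_r\}\rangle_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The invariant $f$ is a polynomial without constant term in the elements $\sigma_j(x_{i1},\dots,x_{ia_i})$ with $1\le j\le m$. The value of $\delta$ on such an element is $\binom{a_i}{j}$, which is zero in $\FF_p$ when $j<q$, by \eqref{EQ:lucas}.

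(b) By Lemma~\ref{LM:serre}, $f$ is a product of linear forms, none of which is killed by $\delta$. We can thus write $f=\delta(f)\,y_1\cdots y_m$ with $\delta(y_t)=1$ for all $t$. With this normalization, unique factorization shows that the multiset $\{y_1,\dots,y_m\}$ is determined by $f$. It is therefore $W$-stable, and $m$ is a sum of cardinalities of $W$-orbits of linear forms $y$ with $\delta(y)=1$.

Let $y=\sum b_{is}x_{is}$ be such a form, and choose $i$ with $\sum_sb_{is}\ne0$. Some $b\in\FF_p$ then occurs among $b_{i1},\dots,b_{ia_i}$ with a multiplicity $j$ that is prime to $p$. Send each form in the orbit $Wy$ to the set of those $s$ for which its coefficient of $x_{is}$ is $b$. This is an equivariant map from $Wy$ to the transitive $W$-set of $j$-element subsets of $\{1,\dots,a_i\}$. Hence $|Wy|$ is a multiple of $\binom{a_i}{j}$.
\end{proof}

\section{Brauer Classes With Prescribed Degrees}\label{sec:examples}

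Fix a field $k$, an integer $e>1$, positive multiples $a_1,\dots,a_r$ of $e$, and an integer $N\ge a_1$.

\subsection{The varieties}

Let
\[
H=\GL_{a_1}\times\dots\times\GL_{a_r},\qquad G=H/\mu_e,
\]
where the group scheme $\mu_e$ is embedded diagonally by scalar matrices. Let $V_i$ be the standard representation of the $i$-th factor of $H$. Let $T\subseteq H$ be the torus of diagonal matrices. Its character lattice has the basis $x_{is}$ given by the diagonal entries, and its Weyl group is the group $W$ of Section~\ref{sec:invariants}. A character $\chi$ of $T$ restricts on $\mu_e$ to $z\mapsto z^{\delta(\chi)}$.

By \cite[Rem.~1.4]{Tot}, there are a representation $V$ of $G$ and an invariant open subset $U_0\subseteq V$, with complement of codimension greater than $N$, such that $U_0$ is a $G$-torsor over a quasi-projective variety $X_0$. This variety is smooth and geometrically integral. By \cite{Jou}, there is a torsor $X\to X_0$ under a vector bundle with $X=\Spec R$ affine. Then $R$ is a smooth affine $k$-domain, and $U=X\times_{X_0}U_0$ is a $G$-torsor over $X$.

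The group $H$ acts on $U$ through $G$. We say that an $H$-equivariant vector bundle on $U$, or a representation of $H$, has \emph{weight} $d$ if $\mu_e$ acts on it through $z\mapsto z^d$. Every equivariant bundle is functorially a direct sum of bundles of the various weights modulo $e$, and those of weight $0$ are equivalent, by descent, to vector bundles on $X$. In particular, $\calO_U\otimes\End(V_1)$ descends to an Azumaya $R$-algebra $A$. We put $\alpha=[A]$.

When $k=\CC$, we may also consider the topological Brauer class of $A$ on the space $X(\CC)$, together with topological $H(\CC)$-equivariant vector bundles on $U(\CC)$. We refer to this as \emph{the topological case}. The next three statements hold in both cases.

\begin{lemma}\label{LM:dictionary}
Let $d,m\ge1$. Then $m\in D(d\alpha)$ if and only if there is an $H$-equivariant vector bundle on $U$ of rank $m$ and weight $d$.
\end{lemma}

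\begin{proof}
Let $E=\calO_U\otimes V_1^{\otimes d}$, so that $\End(E)$ descends to $A^{\otimes d}$. If $F$ has rank $m$ and weight $d$, then $\End(F)$ descends to an Azumaya algebra $B$ of degree $m$, and $\Hom(E,F)$ descends to a vector bundle $P$ with
\[
\End(P)\cong B\otimes(A^{\otimes d})^{\op}.
\]
Hence $[B]=d\alpha$. Conversely, if $B$ has degree $m$ and class $d\alpha$, then $B\otimes(A^{\otimes d})^{\op}$ is split, so there is a vector bundle $P$ as displayed. Its pull-back $P_U$ is an equivariant right $\End(E)$-module of weight $0$, and $F=P_U\otimes_{\End(E)}E$ has rank $m$ and weight $d$.
\end{proof}

\subsection{Equivariant Chern classes}

\begin{lemma}\label{LM:chern}
Let $F$ be an $H$-equivariant vector bundle on $U$ of rank $m\ge1$ and weight $d$. There are $W$-invariant polynomials $c_1,\dots,c_N\in\ZZ[x_{is}]$, with $c_i$ homogeneous of degree $i$, such that:
\begin{enumerate}
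\item[(a)] $\delta(c_i)\equiv\binom mi d^i \pmod e$ for $1\le i\le N$.
\item[(b)] If $p$ is a prime and $pm\le N$, then the reduction $\bar c_m$ of $c_m$ modulo $p$ satisfies $\calP(\bar c_m)\in\bar c_m\calS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the algebraic case. Equivariant $K$-theory and equivariant Chow groups of smooth varieties have localization sequences, and are unchanged on passing to an equivariant torsor under a vector bundle; see \cite{Tho} and \cite{EG}. Applying this to $U\to U_0\subseteq V\to\Spec k$, we find that
\begin{enumerate}
\item[(i)] the representation ring of $H$ surjects onto $K_0^H(U)$, and
\item[(ii)] the map $\ZZ[x_{is}]=\CH_T^*(\Spec k)\to\CH^*_T(U)$ is bijective in degrees at most $N$.
\end{enumerate}
Choose a virtual representation $\xi$ of $H$ mapping to $[F]$. Since the decomposition by weights is exact and compatible with pull-back, we may assume that $\xi$ is a difference of two representations of weight $d$. Its restriction to $T$ is a $W$-invariant formal sum $\sum n_\chi[\chi]$ of characters, with $\sum n_\chi=m$, and with $\delta(\chi)\equiv d\pmod e$ whenever $n_\chi\ne0$. Let $c_i$ be the component of degree $i$ of $\prod_\chi(1+\chi)^{n_\chi}$.

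If we set every variable equal to $x$ and reduce modulo $e$, this product becomes $(1+dx)^m$, which proves (a). The image of $c_i$ in $\CH_T^i(U)$ is the $i$-th equivariant Chern class of $F$, so (ii) shows that $c_i=0$ for $m<i\le N$. Thus (b) follows from Lemma~\ref{LM:wu}.

In the topological case, the bound on the codimension makes $U(\CC)$ a $2N$-connected space. Hence the map from $\Hoh^*(\B T)$ to the Borel cohomology $\Hoh^*_T(U(\CC))$ is bijective in degrees at most $2N$, with coefficients in $\ZZ$ or $\FF_p$. Let $c_i$ correspond to the $i$-th $T$-equivariant Chern class of $F$. It is $W$-invariant because it is restricted from $\Hoh^*_H(U(\CC))$. Restricting to the subgroup $\mu_e$ and to a point of $U(\CC)$ sends each $x_{is}$ to the generator $x$ of $\Hoh^*(\B\mu_e,\ZZ)=\ZZ[x]/(ex)$, and sends the total Chern class of $F$ to $(1+dx)^m$. This proves (a). By the splitting principle, the total Steenrod power of the top Chern class of $F$ is the product of that class with a polynomial in the Chern classes of $F$. This identity lives in cohomological degrees at most $2pm\le 2N$, which proves (b).
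\end{proof}

\begin{proposition}\label{PR:generic}
The class $\alpha$ has period $e$, and $D(\alpha)$ contains $a_1,\dots,a_r$. If $m\in D(\alpha)$ and $p$ is a prime dividing $e$, then:
\begin{enumerate}
\item[(a)] $v_p(m)\ge\min_iv_p(a_i)$.
\item[(b)] If $pm\le N$, then $m\in\langle\{a_1,\dots,a_r\}\rangle_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma~\ref{LM:dictionary} throughout. The bundle $\calO_U\otimes V_i$ has weight $1$, so $a_i\in D(\alpha)$. The bundle $\calO_U$ has weight $e$, so $e\alpha=0$. Conversely, if $d\alpha=0$, then there is a line bundle of weight $d$. Its polynomial $c_1$ is a $W$-invariant linear form, so $\delta(c_1)$ is an integral combination of the $a_i$. Lemma~\ref{LM:chern}(a) now gives $e\mid d$.

Let $F$ have rank $m$ and weight $1$, and let $\bar c_i$ be the reductions modulo $p$ of the polynomials of Lemma~\ref{LM:chern}. Then $\delta(\bar c_i)=\binom mi$ in $\FF_p$. Let $q$ be the largest power of $p$ dividing every $a_i$, and put $t=p^{v_p(m)}$. If $t<q$, then $t\le N$, and $\delta(\bar c_t)\ne0$ by \eqref{EQ:lucas}. This contradicts Proposition~\ref{PR:invariants}(a), so (a) holds. If $pm\le N$, then $\delta(\bar c_m)=1$ and $\bar c_m$ divides $\calP(\bar c_m)$. Hence (b) follows from Proposition~\ref{PR:invariants}(b).
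\end{proof}

\subsection{The examples}

The following statement contains the existence assertions of Theorems~\ref{TH:B} and~\ref{TH:C}. Together with Corollary~\ref{COR:necessary}, it proves Theorem~\ref{TH:B}.

\begin{theorem}\label{TH:realization}
Let $k$ be a field and let $S$ be an $e$-closed set. There exist a smooth affine $k$-domain $R$ and a class $\alpha\in\Br(R)$ of period $e$ with $D(\alpha)=S$. There also exists a topological Brauer class with these properties on a finite connected CW complex.
\end{theorem}

\begin{proof}
Let $g=\gcd S$. By Lemma~\ref{LM:closed}, we can choose generators $a_1,\dots,a_r$ of the semigroup $S$, and an integer $N\ge a_1$ such that $N\ge em$ for every positive multiple $m$ of $g$ that is not in $S$. Let $\alpha$ be the class constructed above from these data. By Proposition~\ref{PR:generic} and Lemma~\ref{LM:operations}(a), it has period $e$, and $S\subseteq D(\alpha)$.

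Suppose that $m\in D(\alpha)$ and $m\notin S$. Every prime divisor of $g$ divides $e$, so $g\mid m$ by Proposition~\ref{PR:generic}(a). Therefore $em\le N$, and Proposition~\ref{PR:generic}(b) gives
\[
m\in\bigcap_{p\mid e}\langle S\rangle_p=S,
\]
a contradiction. The argument applies equally in the topological case, and the connected space $X(\CC)$ has the homotopy type of a finite CW complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:A}]
Let $q$ be a sufficiently large power of $e$. Then $q\Sigma$ is $e$-closed by Lemma~\ref{LM:scaling}, and its greatest common divisor is $q$. Apply Theorem~\ref{TH:realization}.
\end{proof}

To deduce the statement about orders made in the introduction, let $K$ be the fraction field of $R$. Since $R$ is regular, $\Br(R)\to\Br(K)$ is injective \cite[Thm.~7.2]{AG} and preserves the index \cite[Prop.~6.1]{AWsix}. Thus $\deg\Delta=\ind\alpha$, and the Azumaya $R$-orders in $\Mat_n(\Delta)$ are, up to isomorphism, the algebras of degree $n\cdot\ind\alpha$ in $\alpha$.

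\begin{example}
Take $e=2$, $r=1$, $a_1=6$ and $N=68$. The semigroup $\langle\{6\}\rangle_2$ is generated by $6$ and $\binom63=20$. By Corollary~\ref{COR:necessary} and Proposition~\ref{PR:generic}, the class $\alpha$ has index $2$, and it contains algebras of every even degree except
\[
2,\ 4,\ 8,\ 10,\ 14,\ 16,\ 22,\ 28,\ 34 .
\]
No class of period $2$ containing an algebra of degree $6$ can omit any other even degree.
\end{example}

\begin{example}\label{EX:60}
Take $e=3$, $r=1$, $a_1=60$ and $N=3^{15}$. The three smallest generators of $\langle\{60\}\rangle_3$ are
\[
\binom{60}{1}=60,\qquad\binom{60}{2}=1770,\qquad\binom{60}{4}=487635,
\]
all of which are divisible by $5$. The others are at least $\binom{60}{5}=5461512$, which exceeds $3^{14}=4782969$. By Proposition~\ref{PR:generic}(b), the set $D(\alpha)$ contains no power of $3$ smaller than $3^{15}$. The degree $3^{15}$ found in \cite{AWprimes} is therefore optimal.
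\end{example}

\section{Degrees of Topological Azumaya Algebras}\label{sec:topology}

From now on, $X$ is an arbitrary finite connected CW complex, and all algebras and Brauer classes are topological. We write $\alpha_p$ for the $p$-primary component of a class $\alpha$. We first treat classes of prime power period, and then reduce the general case to this one.

\subsection{Unstable Adams operations}

We use the following theorem of Sullivan and Wilkerson \cite{Sul}, \cite{Wil}; see also \cite{JMO}. If $\Gamma$ is a compact connected Lie group and $h$ is a positive integer prime to the order of its Weyl group, then there is a map $\psi^h:\B\Gamma\to\B\Gamma$ that extends, up to homotopy, the map induced by the $h$-th power map of a maximal torus.

\begin{lemma}\label{LM:adams}
If the period of $\alpha$ is a power of a prime $p$, then $\langle D(\alpha)\rangle_p=D(\alpha)$.
\end{lemma}

\begin{proof}
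By Lemma~\ref{LM:operations}, it is enough to prove that $D(j\alpha)\subseteq D(\alpha)$ when $p\nmid j$. Let $B$ have degree $m$ and class $j\alpha$. Choose $h>0$ prime to $m!$ such that $hj\equiv1\pmod{\per\alpha}$. The fundamental group of a maximal torus surjects onto $\pi_1\PU(m)$, so $\psi^h$ acts on $\pi_2\B\PU(m)=\ZZ/m$ as multiplication by $h$. Composing the classifying map of $B$ with $\psi^h$ therefore gives an algebra $B'$ of degree $m$ with $\zeta(B')=h\zeta(B)$. Its class is $hj\alpha=\alpha$.
\end{proof}

\subsection{Mixing at different primes}

The argument of this subsection is an instance of Zabrodsky's method of mixing homotopy types \cite{Zab}.

\begin{lemma}\label{LM:congruence}
Let $K$ be a finite product of Eilenberg--MacLane spaces $K(M_i,n_i)$, with $M_i$ finitely generated and $n_i\ge2$. Let $E\to K$ be a fibration whose fiber is simply connected and has finitely many nonzero homotopy groups, all of them finite $p$-groups. Then, for all large $t$, the set of elements of the abelian group $[X,K]$ that lift to $E$ is a union of cosets of $p^t[X,K]$.
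\end{lemma}

\begin{proof}
Let $K_t=\prod_iK(M_i/p^tM_i,n_i)$. We first recall why
\begin{equation}\label{EQ:colimit}
\varinjlim_t\Hoh^*(K_t,M)\cong\Hoh^*(K,M)
\end{equation}
for every finite abelian $p$-group $M$. It suffices to take $M=\FF_p$. The homotopy fiber of $K\to K_t$ is $\prod_iK(p^tM_i,n_i)$. For large $t$ these fibers can be identified with one another so that the transition maps become multiplication by $p$. This map sends every mod $p$ cohomology class of positive degree to a decomposable class, so it acts nilpotently in each positive degree. The colimit of the Serre spectral sequences is thus concentrated in the bottom row, which gives \eqref{EQ:colimit}.

Factor $E\to K$ as a finite Moore--Postnikov tower. All the spaces in it are simply connected, so each stage is a principal fibration over the previous one, classified by a cohomology class with coefficients in a finite abelian $p$-group. We claim that each stage is pulled back from a fibration over $K_t$, for $t$ large. Suppose that this holds for a stage $E'$, and let $E'_t\to K_t$ be the resulting compatible family of fibrations. Comparing Serre spectral sequences and using \eqref{EQ:colimit}, we get
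\[
\varinjlim_t\Hoh^*(E'_t,M)\cong\Hoh^*(E',M).
\]
The class defining the next stage therefore comes from some $E'_t$, and the claim follows by induction.

Hence, for large $t$, whether an element of $[X,K]$ lifts to $E$ depends only on its image in $[X,K_t]$. The latter group is killed by $p^t$.
\end{proof}

\begin{proposition}\label{PR:mixing}
Let $m\ge2$, and for each prime $p\mid m$ let $B_p$ be an algebra of degree $m$ on $X$. There is an algebra $B$ of degree $m$ on $X$ such that $[B]_p=[B_p]_p$ for every $p\mid m$.
\end{proposition}

\begin{proof}
Let $Y$ be the Postnikov section of $\B\PU(m)$ in degrees at most $\max(2m,\dim X)$, so that $[X,Y]=[X,\B\PU(m)]$. The rational cohomology of $\B\PU(m)$ is a polynomial ring on integral classes of degrees $4,6,\dots,2m$. Together with the fundamental class, these define a map
\[
Y\to K=K(\ZZ/m,2)\times\prod_{i=2}^mK(\ZZ,2i),
\]
which is a rational equivalence and is bijective on $\pi_2$. Its homotopy fiber $\Phi$ is simply connected and has finitely many nonzero homotopy groups, all finite. Let $\Pi$ be the finite set of primes that divide $m$ or the order of one of these groups. Then $\Phi$ is equivalent to the product of its localizations $\Phi_{(p)}$ for $p\in\Pi$. Fiberwise localization \cite[Ch.~I, \S8]{BK} gives fibrations $Y_p\to K$ with fibers $\Phi_{(p)}$, and $Y$ is equivalent to their fiber product over $K$. Consequently, a map $X\to K$ lifts to $Y$ if and only if it lifts to every $Y_p$.

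For $p\in\Pi$ not dividing $m$, let $B_p$ be the trivial algebra of degree $m$. For each $p\in\Pi$, let $u_p\in[X,K]$ be the image of the classifying map of $B_p$; it lifts to $Y_p$. Choose $t\ge m$ so large that the conclusion of Lemma~\ref{LM:congruence} holds for every $Y_p$. By the Chinese Remainder Theorem, there is $u\in[X,K]$ with
\[
u\equiv u_p\pmod{p^t[X,K]}\qquad\text{for all }p\in\Pi .
\]
Then $u$ lifts to every $Y_p$, and hence to $Y$. Let $B$ be the algebra classified by a lift. The classes $\zeta(B)$ and $\zeta(B_p)$ in $\Hoh^2(X,\ZZ/m)$ are congruent modulo $p^t$, so they have the same $p$-primary component. The same is then true of their Bocksteins.
\end{proof}

\begin{corollary}\label{COR:local-global}
If $\alpha$ has period $e>1$, then $D(\alpha)=\bigcap_{p\mid e}D(\alpha_p)$.
\end{corollary}

\begin{proof}
Every element $m$ of either side is divisible by $e$, and the class of an algebra of degree $m$ has no components at primes not dividing $m$. If $m\in D(\alpha)$ and $p\mid e$, apply Proposition~\ref{PR:mixing} with $B_p$ in the class $\alpha$ and with trivial algebras at the other primes. This gives $m\in D(\alpha_p)$. For the reverse inclusion, take $B_p$ in the class $\alpha_p$ for each $p\mid e$, and trivial algebras at the other primes.
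\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:C}]
Every $e$-closed set occurs, by Theorem~\ref{TH:realization}. Conversely, let $\alpha$ have period $e$. Then $D(\alpha)$ is a nonempty set of multiples of $e$. By Corollary~\ref{COR:local-global} and Lemma~\ref{LM:adams},
\[
D(\alpha)\subseteq\bigcap_{p\mid e}\langle D(\alpha)\rangle_p\subseteq\bigcap_{p\mid e}\langle D(\alpha_p)\rangle_p=\bigcap_{p\mid e}D(\alpha_p)=D(\alpha).
\]
Hence $D(\alpha)$ is $e$-closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~F. Adams and Z. Mahmud, \emph{Maps between classifying spaces}, Invent. Math. \textbf{35} (1976), 1--41.

\bibitem{AWorders} B. Antieau and B. Williams, \emph{Unramified division algebras do not always contain Azumaya maximal orders}, Invent. Math. \textbf{197} (2014), 47--56.

\bibitem{AWsix} B. Antieau and B. Williams, \emph{The topological period-index problem over $6$-complexes}, J. Topol. \textbf{7} (2014), 617--640.

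\bibitem{AWprimes} B. Antieau and B. Williams, \emph{The prime divisors of the period and index of a Brauer class}, J. Pure Appl. Algebra \textbf{219} (2015), 2218--2224; arXiv:1403.3770.

\bibitem{AWpurity} B. Antieau and B. Williams, \emph{Topology and purity for torsors}, Doc. Math. \textbf{20} (2015), 333--355.

\bibitem{AFW} A. Auel, U.~A. First and B. Williams, \emph{Azumaya algebras without involution}, J. Eur. Math. Soc. \textbf{21} (2019), 897--921.

\bibitem{AG} M. Auslander and O. Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{DeM} F.~R. DeMeyer, \emph{Projective modules over central separable algebras}, Canad. J. Math. \textbf{21} (1969), 39--43.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

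\bibitem{Gro} A. Grothendieck, \emph{Le groupe de Brauer. I}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--66.

\bibitem{HL} J. Hemelaer and L. Le Bruyn, \emph{Azumaya geometry and representation stacks}, arXiv:1606.07885.

\bibitem{JMO} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions. I, II}, Ann. of Math. (2) \textbf{135} (1992), 183--270.

\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem{KOS} M.-A. Knus, M. Ojanguren and D.~J. Saltman, \emph{On Brauer groups in characteristic $p$}, in: Brauer groups, Lecture Notes in Math. 549, Springer, 1976, 25--49.

\bibitem{Lie} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

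\bibitem{Ser} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem{Sul} D. Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry (the 1970 MIT notes)}, $K$-Monographs in Math. 8, Springer, 2005.

\bibitem{Tho} R.~W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 539--563.

\bibitem{Tot} B. Totaro, \emph{The Chow ring of a classifying space}, in: Algebraic $K$-theory, Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

\bibitem{Wil} C. Wilkerson, \emph{Self-maps of classifying spaces}, in: Localization in group theory and homotopy theory, Lecture Notes in Math. 418, Springer, 1974, 150--157.

\bibitem{Zab} A. Zabrodsky, \emph{Homotopy associativity and finite CW complexes}, Topology \textbf{9} (1970), 121--128.

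\end{thebibliography}

\end{document}
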